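\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcor}[introtheorem]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}\newcommand{\cD}{\mathcal D}
\newcommand{\bD}{\mathbf D}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
\newcommand{\bg}{\mathbf g}\newcommand{\bc}{\mathbf c}
\newcommand{\bb}{\mathbf b}\newcommand{\br}{\mathbf r}
\newcommand{\eps}{\varepsilon}\newcommand{\p}{\partial}
\DeclareMathOperator{\Ch}{Ch}\DeclareMathOperator{\gr}{gr}

\title{Finite generation of fiber integrals and maps without blowing-up}
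\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The fiber integrals of test functions along an analytic map form a module over the smooth functions on the base. We prove that this module is locally finitely generated for every proper map without blowing-up in codimension zero. For holomorphic maps the condition is also necessary. This extends Barlet's finiteness theorem to bases of arbitrary dimension, and Malgrange's preparation theorem to maps with fibers of positive dimension.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Main Results}
Let $f\colon X\to Y$ be an analytic map between real-analytic manifolds of dimensions $n$ and $k$. We always assume that $f$ is a submersion on a dense set. If $\mu$ is a smooth, compactly supported, complex measure on $X$, then $f_*\mu$ has an integrable density, called the \emph{fiber integral} of $\mu$. Since $a\cdot f_*\mu=f_*((a\circ f)\mu)$, the fiber integrals form a $C^\infty(Y)$-module. We address the following problem.

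\begin{question}\label{q:main}
For which maps is the module of fiber integrals locally finitely generated?
\end{question}

The answer involves the limits of the conormal spaces of the fibers.

\begin{defn}[No blowing-up]
Complexify $f$ near $x\in X$. The \emph{relative conormal space} $C_f$ is the closure, in the complex cotangent bundle, of the set of covectors $\eta\circ df_{x'}$. We say that $f$ has \emph{no blowing-up at $x$} if the part of $C_f$ lying over $f^{-1}(f(x))$ has dimension at most $n$ at $(x,0)$. We say that $f$ has \emph{no blowing-up} if this holds at every $x\in X$.
\end{defn}

This is the condition \emph{sans \'eclatement en codimension $0$} of \cite{HMS}. It holds when $k=1$, and whenever the complexification of $f$ admits a stratification with Thom's property $a_f$.

\begin{introtheorem}[\S\ref{ss:local}]\label{A}
Assume that $f$ has no blowing-up. Let $K\subset X$ be compact and let $y\in Y$. Then there are a neighborhood $U$ of $y$ and smooth compactly supported measures $\mu_1,\dots,\mu_r$ on $X$ such that, for every smooth measure $\mu$ supported in $K$,
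\[
f_*\mu=\sum_i a_i\,f_*\mu_i\quad\text{on }U,\qquad\text{with }a_i\in C^\infty(U).
\]
In particular, if $f$ is proper, the module of fiber integrals is locally finitely generated.
\end{introtheorem}

No assumption is made on the discriminant. For holomorphic maps we obtain a complete answer to Question~\ref{q:main}.

\begin{introtheorem}[\S\ref{s:converse}]\label{B}
Let $f$ be a holomorphic map whose critical values lie in a nowhere dense analytic set; for example, a proper or an algebraic map. The conclusion of Theorem~\ref{A} holds for all $K$ and $y$ if and only if $f$ has no blowing-up.
\end{introtheorem}

When the discriminant has normal crossings, the generators have an explicit form.

\begin{introcor}[\S\ref{ss:exp}]\label{C}
Let $f\colon X\to\C^k$ be holomorphic, with no blowing-up and with critical values in $\{y_1\cdots y_k=0\}$. For every compact $K\subset X$ there is a finite set $A\subset\mathbb Q^k\times\mathbb N^k$ such that the fiber integral of every smooth measure supported in $K$ is, near $0$, of the form
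\[
\sum_{(\alpha,j)\in A}c_{\alpha,j}(y)\prod_{i=1}^k|y_i|^{2\alpha_i}(\log|y_i|)^{j_i},\qquad c_{\alpha,j}\in C^\infty .
\]
\end{introcor}

For the quasi-transitive morphisms of \cite{AAC}, recalled in \S\ref{ss:qt}, the compact set $K$ can be dispensed with.

\begin{introcor}[\S\ref{ss:qt}]\label{D}
Let $f\colon X\to Y$ be a generically smooth, quasi-transitive morphism of smooth algebraic varieties over $\R$, and let $\Omega\subset X(\R)$ be open. For every $y\in Y(\R)$, the germs at $y$ of fiber integrals of smooth measures with compact support in $\Omega$ form a finitely generated module over the ring of smooth germs.
\end{introcor}

\subsection{Background and Motivation}
Question~\ref{q:main} has classical answers in two extreme cases. For finite maps, finite generation follows from Malgrange's preparation theorem \cite{Mal}. For a base of dimension one, Jeanquartier \cite{Jea} (over $\R$) and Barlet \cite{Bar} (over $\C$) proved that fiber integrals have asymptotic expansions, and Barlet showed that these expansions form a finitely generated $\C[[s,\bar s]]$-module.

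The problem of extending this theory to bases of higher dimension goes back to the work of Sabbah \cite{Sab87} and Loeser \cite{Loe} on Mellin transforms in several variables. Expansions along a normal crossing divisor were obtained in various situations by Barlet and Maire \cite{BM} and by Takayama \cite{Tak}, and Corollary~\ref{C} overlaps with their results. For a general discriminant there is no scale of model functions in which to expand, and finite generation is the natural substitute. To our knowledge, Theorems~\ref{A} and~\ref{B} are new for every $k\ge2$.

Over $p$-adic fields the corresponding question, due to Kazhdan, asks when the germs of fiber integrals form a finite-dimensional space. Aizenbud, Avni and Carmeli \cite{AAC} proved this for quasi-transitive morphisms. Corollary~\ref{D} is the real counterpart of their theorem.

\subsection{Outline of the Proofs}
We write the fiber integral as $\int\varphi(x)\,\delta(y-f(x))\,dx$ and integrate one variable at a time. By a theorem of Sabbah, the absence of blowing-up means that $\delta(y-f(x))$ satisfies many differential equations in $x$ alone. In \S\ref{s:int} we show that this property survives integration along a generic direction. The argument is an elementary form of the relative finiteness theorems of \cite{SS}.

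Each integration therefore involves a distribution $u(t,w)$ that satisfies an ordinary differential equation in $t$. The singular points of this equation move with $w$; they may collide and leave the real axis. The main new ingredient is a division theorem for smooth functions in this situation (Theorem~\ref{t:div}). It says that all integrals $\int\psi u\,dt$ are smooth combinations of finitely many of them.

For the converse, finite generation bounds the space of distributions that occur in the asymptotic expansions along curves. These distributions detect all limits of conormal spaces.

\subsection{Questions}
We leave two questions open.

\begin{question}
Does Corollary~\ref{D} hold for all algebraic morphisms with no blowing-up?
\end{question}

\begin{question}
Which condition on the real points of $C_f$, if any, characterizes finite generation for real-analytic maps?
\end{question}

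\section{Admissible modules}

We use coordinates $(x,y)$ on $\R^n\times\R^k$, and let $\cO$ be the ring of holomorphic germs at $0\in\C^n\times\C^k$. The rings
\[
\cD=\cO\langle\p_x\rangle\subset\bD=\cO\langle\p_x,\p_y\rangle
\]
act on germs of distributions at $0$. For a finitely generated $\cD$-module $V$, let $\Ch V$ be the support of the $\cO[\xi]$-module $\gr V$ attached to a good filtration. It is a conic analytic germ in the variables $(x,y,\xi)$.

\begin{defn}[Admissible module]
A finitely generated $\cD$-module $V$ of germs of distributions is \emph{admissible} if $\dim(\Ch V\cap\{y=0\})\le n$ and $\bD V$ is regular holonomic.
\end{defn}

We rely on the following known results.

\begin{enumerate}
\item[(F1)] Regular holonomic modules are stable under subquotients, extensions, external products, localization along a hypersurface, restriction to a submanifold, and proper direct image. They have global good filtrations and satisfy the Riemann--Hilbert correspondence. See \cite{Bjo}.

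\item[(F2)] Let $\cP$ be regular holonomic near a compact set $Z$, and $\cO$-coherent off $\{q=0\}$. Let $e_1,\dots,e_p$ generate $\cP[1/q]$ over $\cO[1/q]$ near $Z$. There are $C,N$ with the following property. If $|q|\ge\rho$ on a line segment in $Z$, where $0<\rho\le1$, and $\lambda$ is a horizontal linear form on $\cP$ along this segment, then the values of $\max_i|\lambda(e_i)|$ at the two ends differ by a factor of at most $C\rho^{-N}$.

\item[(F3)] If $\cN$ is a regular holonomic $\bD$-module whose characteristic variety is the conormal bundle of the graph of $f$, then the characteristic variety of a finitely generated $\cD$-submodule of $\cN$ is contained in $\{(x,f(x),\xi):(x,\xi)\in C_f\}$. This is a case of \cite[Th\'eor\`eme 3.2]{Sab87}; see also \cite[\S3]{Wu}.

\item[(F4)] A submodule of $C^\infty(U)^p$ generated by finitely many analytic vectors is closed \cite[Chapter VI]{Mal}.
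\end{enumerate}

Statement (F2) is the moderate growth of regular connections \cite{Del}. To see that it is uniform in the segment, pass to a resolution of $\{q=0\}$, where the connection has logarithmic poles. The logarithm of the norm of a horizontal section then changes by $O(1+\sum\int|ds/s|)$, where $s$ runs over local equations of the components of the divisor. The segments form a subanalytic family, so $|s|$ and $\arg s$ have a bounded number of intervals of monotonicity. The change is therefore $O(1+\log(1/\rho))$.

By (F3), if $f\colon(\R^n,0)\to(\R^k,0)$ has no blowing-up at $0$, then $\cD\,\delta(y-f(x))$ is admissible.

Suppose that $n\ge1$. After a linear change of the coordinates $x$, we write $t=x_n$ and $w=(x_1,\dots,x_{n-1},y)$. We write $\cO',\cD',\bD'$ for the corresponding rings in the variables $w$, and $\xi=(\xi',\xi_t)$.

\begin{lem}\label{l:ode}
Let $V$ be admissible, and let the $t$-axis have a generic real direction.
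\begin{enumerate}
\item The function $\xi_t$ does not vanish identically on any component of $\Ch V\cap\{y=0\}$, except those contained in $\{\xi=0\}$.
\item There are $m_0$ and a Weierstrass polynomial $W(t,w)$ that kills $\gr_mV$ for all $m>m_0$.
\item Every $v\in V$ is killed by an operator
\begin{equation}\label{e:P}
P=\sum_{i=0}^ra_i(t,w)\,\p_t^i,\qquad a_i\in\cO,\quad a_r\text{ a power of }W.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is clear. Let $S$ be the projection of $\Ch V\smallsetminus\{\xi=0\}$ to $(x,y)$-space. It is an analytic germ, and $\dim(S\cap\{y=0\})<n$ because $\Ch V$ is conic. A generic $t$-axis is not contained in $S$, so some Weierstrass polynomial $W$ vanishes on $S$. By the Nullstellensatz, each $W\xi_i$ is nilpotent on $\gr V$. Replacing $W$ by a power gives (2).

By (2), $V[1/W]$ is finite over the Noetherian ring $\cO[1/W]$. Hence the chain of modules $\sum_{i<r}\cO[1/W]\,\p_t^iv$ stabilizes, which gives (3).
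\end{proof}

\section{Integration along one variable}\label{s:int}

We keep the setting of Lemma~\ref{l:ode}. A number $\eps>0$ is called \emph{small} if the finitely many germs, and the finitely many identities between them, that are under discussion are defined for $|t|\le4\eps$ and $w$ near $0$. Neighborhoods of $w=0$ are chosen after $\eps$, so that the roots of $W$ satisfy $|t|<\eps/2$. Let $\cO_\eps$ be the Noetherian ring of functions holomorphic near $\{|t|\le\eps\}\times\{0\}$.

\subsection{Moments and boundary values}

\begin{lem}\label{l:fred}
Let $P$ be as in \eqref{e:P}, and let $P^*$ be its transpose. There is $s$ such that every $b\in\cO_\eps$ can be written as
\[
b=P^*c+\sum_{j<s}\beta_j(w)\,t^j,\qquad c\in\cO_\eps,\quad\beta_j\in\cO'.
\]
If $b$ depends holomorphically on a further parameter, for $w$ in a fixed neighborhood of $0$, then so do $c$ and $\beta_j$.
\end{lem}

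\begin{proof}
Let $A^r$ be the Banach space of holomorphic functions on $\{|t|<\eps\}$ that are of class $C^r$ up to the boundary. The operator $P^*_w\colon A^r\to A^0$ is a compact perturbation of $\pm a_r\p_t^r$. It is Fredholm because $a_r$ has no zeros on the boundary.

Polynomials are dense in $A^0$. So, for some $s$, the operator $L_w(c,\beta)=P_w^*c+\sum_{j<s}\beta_jt^j$ is surjective at $w=0$, and has a bounded right inverse $R$ there. Then $R(L_wR)^{-1}$ is a right inverse of $L_w$ that is holomorphic in $w$. Finally, $c$ extends across the boundary circle, since it solves an equation that is non-singular there.
\end{proof}

Suppose that $Pv=0$. Near $t=\pm\eps$ the equation is non-singular, so $v=\sum_jY_j(t,w)c_j(w)$ with $Y_j$ analytic and $c_j$ distributions. Thus $v$ can be restricted to $t=\pm\eps$ and integrated over $[-\eps,\eps]$.

\begin{defn}
Let $\bg(v)$ be the column vector whose entries are the \emph{moments} $\int_{-\eps}^\eps t^jv\,dt$ for $j<s$, and the \emph{boundary values} $\p_t^iv(\pm\eps,w)$ for $i<r$.
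\end{defn}

\begin{lem}\label{l:mom}
\leavevmode
\begin{enumerate}
\item For $b\in\cO_\eps$, the integral $\int_{-\eps}^\eps bv\,dt$ is an $\cO'$-linear combination of the entries of $\bg(v)$. The coefficients are holomorphic in any parameter on which $b$ depends as in Lemma~\ref{l:fred}.
\item Each entry of $\bg(v)$ equals $\int\psi v\,dt$ for a smooth function $\psi(t,w)$ supported in $|t|<2\eps$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use Lemma~\ref{l:fred} and integrate by parts.

For (2), note that near $\pm\eps$ we have $(\p_t^iv)_{i<r}=Y\cdot(c_j)$, where $Y$ is an invertible analytic matrix. Multiply by $Y^{-1}$, average against a bump function of $t$, and integrate by parts. This writes each $c_j$ in the required form. The boundary values are smooth combinations of the $c_j$. So is the difference between a moment and its version with a smooth cutoff.
\end{proof}

\subsection{Direct images of admissible modules}
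Let $v_1,\dots,v_l$ generate $V$, and put $M=\sum_i\cO_\eps\langle\p_x\rangle v_i$. This is a module of germs of distributions along $[-\eps,\eps]\times\{0\}$. Define $V'$ to be the span of all $\int_{-\eps}^\eps m\,dt$ and $m|_{t=\pm\eps}$ with $m\in M$. It is a $\cD'$-module. It contains the entries of $\bg(v)$ for any given $v\in V$, once $\eps$ is small.

\begin{prop}\label{p:direct}
For small $\eps$, the module $V'$ is admissible.
\end{prop}

\begin{proof}
\emph{Step 1: the characteristic variety.} Filter $V$ and $M$ by the order of the operators applied to the $v_i$. For small $\eps$, a finite set of generators of the annihilator of $\gr V$ kills $\gr M$, and $WF_mM\subset F_{m-1}M$ for $m>m_0$.

Let $B\subset V'$ be the $\cD'$-submodule spanned by the restrictions to $t=\pm\eps$. Since $W$ is invertible there, $B$ is finite over $\cO'$. For $m\ge m_0$, put $F_mV'=B+\int F_mM$. By Lemma~\ref{l:mom}(1), $F_{m_0}V'$ is finite over $\cO'$.

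We have $\int\p_tM\subset B$. Hence $\bigoplus_{m>m_0}\gr_mV'$ is a quotient of $\bigoplus_{m>m_0}\gr_mM/\xi_t\gr_{m-1}M$. The latter module is killed by $W$, so it is finite over $\cO'[\xi']$ by Weierstrass division. Thus $V'$ is finitely generated, and
\[
\Ch V'\subset\{\xi'=0\}\cup\mathrm{pr}\big(\Ch V\cap\{\xi_t=0,\ W=0\}\big),
\]
where $\mathrm{pr}$ forgets $t$ and $\xi_t$. By Lemma~\ref{l:ode}(1), $\dim(\Ch V'\cap\{y=0\})\le n-1$.

\emph{Step 2: regularity.} Fix a generator $v=v_i$, with operator $P$. Let $\cM$ be a regular holonomic sheaf on $\{|t|<4\eps\}\times(\C^{n-1+k},0)$ whose stalk at $0$ is $\bD v$. Let $\cM_\eps$ be its module of sections near $\{|t|\le\eps\}\times\{0\}$.

Restriction to $t=\pm\eps$ factors through $\cM/(t\mp\eps)\cM$, which is regular holonomic. Modulo these restrictions, integration factors through $\cM_\eps/\p_t\cM_\eps$. It remains to show that this $\bD'$-module is regular holonomic.

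Since $Pv=0$, the characteristic variety of $\cM$ lies in $\{W\xi_t=0\}$. So the de Rham complex of $\cM$ is locally constant in $t$ for $|t|>\eps/2$. Extend it radially to all $t\in\C$, and take its direct image under $\C\subset\mathbb P^1$. By (F1), we obtain a regular holonomic extension $\tilde\cM$ of $\cM$ to $\mathbb P^1\times(\C^{n-1+k},0)$ that is localized along $t=\infty$.

Let $\Gamma$ be the module of sections of $\tilde\cM$ along $\mathbb P^1\times\{0\}$. Since $\tilde\cM$ has a good filtration and is localized along an ample divisor, it has no higher cohomology, and $\cM_\eps=\cO_\eps\Gamma$. Thus $\Gamma/\p_t\Gamma$ is a cohomology module of the proper direct image of $\tilde\cM$, and it is regular holonomic.

Every $m\in\cM_\eps$ satisfies an equation of the form \eqref{e:P}, with coefficients in $\cO_\eps$. Indeed, differentiating $Pv=0$ shows that, for each $h$, the elements $\p_t^i\p_w^\alpha v$ with $|\alpha|\le h$ span a finite $\cO_\eps[1/W]$-module. Lemma~\ref{l:fred} now gives
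\[
\cO_\eps m\subset\sum_j\cO'\,t^jm+\p_t\cM_\eps .
\]
As $t\Gamma\subset\Gamma$, the map $\Gamma/\p_t\Gamma\to\cM_\eps/\p_t\cM_\eps$ is onto.
\end{proof}

\section{The division theorem}

In this section we pass from holomorphic to smooth test functions.

\begin{thm}\label{t:div}
Let $V$ be admissible, and let $u\in V$ be killed by an operator $P$ of order $r$ as in \eqref{e:P}. Assume that $r=0$ or that $u$ is an integrable function. Let $\eps$ be small and put $\bg=\bg(u)$. Then there is a real neighborhood $U$ of $w=0$ such that, for every $\psi\in C_c^\infty(\R\times U)$,
\[
\int_{-\eps}^\eps\psi u\,dt=\bc\cdot\bg
\]
for some row vector $\bc$ with entries in $C_c^\infty(U)$.
\end{thm}

\subsection{Idea of the proof}
As in the proofs of the preparation theorem by Mather \cite{Mat} and Nirenberg \cite{Nir}, we use the Fourier transform to replace $\psi$ by entire functions, and apply Cauchy's formula on contours that avoid the roots of $W$. This reduces us to the Cauchy transform of $u$. Solving its differential equation along the contour expresses it as $\sigma\cdot\bg$.

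The vector $\sigma$ may grow exponentially as the contour approaches the roots, because $P$ may have irregular solutions that are unrelated to $u$. We show that $\sigma$ has moderate growth modulo the relations among the entries of $\bg$. The closedness theorem (F4) then removes this ambiguity.

\subsection{The Cauchy transform}
For $z\notin[-\eps,\eps]$, put
\[
H(z,w)=\int_{-\eps}^\eps\frac{u(t,w)}{t-z}\,dt .
\]
Let $Q(t,w,\p_t,\p_w)$ be either $P$ or one of finitely many generators of the annihilator of $u$ in $\bD$. Consider the identity $\int_{-\eps}^\eps(t-z)^{-1}Qu\,dt=0$. For each coefficient $a$ of $Q$, write
\[
\frac{a(t,w)}{t-z}=\frac{a(z,w)}{t-z}+b(t,z,w)
\]
with $b$ holomorphic. Integration by parts and Lemma~\ref{l:mom}(1) give
\begin{equation}\label{e:QH}
Q(z,w,\p_z,\p_w)H=\br_Q(z,w,\p_w)\cdot\bg .
\end{equation}
The coefficients of $\br_Q$ are meromorphic for $|z|<4\eps$, with poles only on $z=\pm\eps$. For $Q=P$, the vector $\br=\br_P$ involves no derivatives.

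Let $z_0=2\eps$. For $0<h\le\eps$, let $\gamma_h$ be the boundary of the rectangle with vertices $\pm2\eps\pm ih$, oriented positively and regarded as a path starting at $z_0$. By Lemma~\ref{l:mom}(1), there are holomorphic rows $\sigma_i(w)$ with $\p_z^iH(z_0,w)=\sigma_i(w)\cdot\bg$.

Whenever $W(\cdot,w)$ has no zeros on $\gamma_h$, let $\sigma(z,w)$ be the solution along $\gamma_h$ of
\[
P(z,w,\p_z)\,\sigma=\br,\qquad\p_z^i\sigma(z_0,w)=\sigma_i(w)\quad(i<r).
\]
It is holomorphic in $w$, and it need not return to its initial value. For real $w$, uniqueness of solutions gives
\begin{equation}\label{e:Hs}
H=\sigma\cdot\bg\quad\text{along }\gamma_h .
\end{equation}

\subsection{Moderate growth}

\begin{lem}\label{l:mod}
Assume that $u$ is integrable. There are a holomorphic matrix $J(w)$ and a column $\bb(w)$ of measurable functions with $\bg=J\bb$ almost everywhere near $0$, and constants $C,N$, such that the following holds. Let $0<\rho\le h\le\eps$, let $w_*$ be near $0$, and let $\rho$ be sufficiently small. If $|W(z,w)|\ge\rho$ for all $z\in\gamma_h$ and all complex $w$ with $|w-w_*|\le3\rho$, then
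\[
|\sigma(z,w)J(w)|\le C\rho^{-N}\qquad(z\in\gamma_h,\ |w-w_*|\le2\rho).
\]
\end{lem}

\begin{proof}
\emph{Step 1: a regular system for $H$.} Let $\cP$ be the module of differential equations in $(z,w)$, for $|z|<4\eps$ and localized along $z=\pm\eps$, with generators $\mathsf H,\mathsf g$ and with the following relations:
\begin{itemize}
\item $\p_z\mathsf g=0$;
\item the relations of $\bg$ over $\bD'$;
\item the equations \eqref{e:QH}.
\end{itemize}
By Proposition~\ref{p:direct}, $\cN=\bD'\bg$ is regular holonomic. The submodule of $\cP$ generated by $\mathsf g$ is a quotient of the localization of $\cO_z\boxtimes\cN$. The quotient of $\cP$ by this submodule is the localization of the sheaf $\cM$ defined by the annihilator of $u$. Hence $\cP$ is regular holonomic.

The characteristic variety of $\cM$ lies in $\{W\xi_t=0\}$. So each of its components either lies over $\{W=0\}$ or is conormal to a set that is invariant under translation in $t$. Therefore $\cP$ is $\cO$-coherent off the zero set of
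\[
q=d(w)\,W(z,w)\,(z^2-\eps^2),
\]
for some non-zero germ $d$. Choose generators $e_1,\dots,e_p$ of $\cP[1/q]$ over $\cO[1/q]$ for $|z|\le3\eps$. We may take them to be derivatives of $\mathsf H$ and $\mathsf g$, and to include the entries of $\mathsf g$ and the $\p_z^i\mathsf H$ with $i<r$.

\emph{Step 2: the matrix $J$.} Substitute $H,\bg$ for $\mathsf H,\mathsf g$ and put $z=z_0$. Each $e_i$ becomes a function $\bar e_i$ of the real variable $w$, analytic off $\{d=0\}$. Modulo equality almost everywhere, germs of such functions span a vector space over the field of meromorphic germs. Let $\bb$ be a basis of the span of the $\bar e_i$. After dividing $\bb$ by a common denominator, we have $\bar e_i=B_i\bb$ with holomorphic rows $B_i$.

In particular, $\bg=J\bb$ for a holomorphic matrix $J$. Since $\bb$ is a basis, the row corresponding to $\p_z^i\mathsf H$ is $\sigma_iJ$. For the same reason, every holomorphic relation among the $e_i$ near $(z_0,0)$ restricts to a relation among the $B_i$.

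\emph{Step 3: the estimate.} Let $w$ be complex with $|w-w_*|\le3\rho$ and $d(w)\ne0$, and let $\beta$ be a constant column. By Step 2, the rule $e_i\mapsto B_i(w)\beta$ defines a linear form $\lambda$ on the fiber of $\cP$ at $(z_0,w)$. Continue $\lambda$ horizontally along $\gamma_h$. Then $\lambda(\mathsf g)=J\beta$ is constant. Moreover, $\lambda(\mathsf H)$ and $\sigma J\beta$ solve the same initial value problem, so they are equal. Applying (F2) to the five segments of $\gamma_h$, we obtain
\[
|\sigma(z,w)J(w)|\le C\big(\rho\,|d(w)|\big)^{-N}.
\]

In suitable linear coordinates, $d$ is a unit times a monic polynomial in $w_1$, say of degree $m$. Around each $w$ with $|w-w_*|\le2\rho$ there is therefore a circle in the $w_1$-direction, of radius at most $\rho$, on which $|d|\ge c\rho^m$. Since $\sigma J$ is holomorphic across $\{d=0\}$, the maximum principle gives the lemma, with larger $C$ and $N$.
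\end{proof}

\subsection{Proof of Theorem~\ref{t:div}}
Let $U$ be a small ball, and let $D\ge1$ be the degree of $W$. Write $\psi=\sum_{j\ge0}\psi_j$, using a dyadic partition of unity in the variable dual to $t$. Each $\psi_j$ is entire in $t$, and vanishes for $w$ outside the projection of the support of $\psi$. For all $\alpha$ and $L$,
\begin{equation}\label{e:decay}
\sup_{|\operatorname{Im}z|\le\eps2^{-j}}|\p_w^\alpha\psi_j(z,w)|=O(2^{-jL}).
\end{equation}

Given $j$ and $w_*$, choose $h\in[\eps2^{-j-1},\eps2^{-j}]$ at distance at least $\eps2^{-j}/(8D)$ from the absolute values of the imaginary parts of the roots of $W(\cdot,w_*)$. Then $|W(\cdot,w_*)|\ge(\eps2^{-j}/8D)^D$ on $\gamma_h$. Hence the hypothesis of Lemma~\ref{l:mod} holds with $\rho=\rho_j=c\,2^{-jD}$, for a small constant $c>0$.

Cover $U$ by balls of radius $\rho_j$ with bounded overlap. Let $\theta_{j\nu}$ be a subordinate partition of unity with $|\p^\alpha\theta_{j\nu}|\le C_\alpha\rho_j^{-|\alpha|}$. Let $\gamma_{j\nu}$ and $\sigma_{j\nu}$ be the contour and the solution attached to the center of the $\nu$-th ball. Define
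\[
\bc_j(w)=-\frac1{2\pi i}\sum_\nu\theta_{j\nu}(w)\int_{\gamma_{j\nu}}\psi_j(z,w)\,\sigma_{j\nu}(z,w)\,dz .
\]
This is a row with entries in $C_c^\infty(U)$. By Cauchy's formula and \eqref{e:Hs},
\begin{equation}\label{e:cj}
\int_{-\eps}^\eps\psi_ju\,dt=\bc_j\cdot\bg .
\end{equation}

\emph{Case 1: $r=0$.} Here $\sigma=\br/a_0$, so each derivative of $\sigma_{j\nu}$ in $w$ is bounded by a power of $2^j$. By \eqref{e:decay}, the series $\sum\bc_j$ converges in $C^\infty$. Summing \eqref{e:cj} proves the theorem.

\emph{Case 2: $u$ is integrable.} By Lemma~\ref{l:mod} and Cauchy's estimates, each derivative of $\sigma_{j\nu}J$ is bounded by a power of $2^j$ on the support of $\theta_{j\nu}$. So $\sum\bc_jJ$ converges in $C^\infty(U)$, to a compactly supported limit. The partial sums lie in the module generated by the rows of $J$. By (F4), the limit equals $\bc J$ for a smooth row $\bc$, which we may cut off to have compact support. For almost every $w$,
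\[
\int_{-\eps}^\eps\psi u\,dt=\sum_j\bc_j\cdot\bg=\Big(\sum_j\bc_jJ\Big)\bb=\bc J\bb=\bc\cdot\bg .\qquad\qed
\]

\section{Finite generation of fiber integrals}

\subsection{The local statement}\label{ss:local}

\begin{prop}\label{p:local}
Let $f\colon(\R^n,0)\to(\R^k,0)$ have no blowing-up at $0$, and let $\Omega$ be a neighborhood of $0\in\R^n$. There are neighborhoods $\Omega_0\subset\Omega$ and $U\subset\R^k$ of the origins, and a finite set $G_0$ of fiber integrals of smooth measures with compact support in $\Omega$, such that
\[
f_*(\varphi\,dx)|_U\in\sum_{g\in G_0}C^\infty(U)\,g\qquad\text{for all }\varphi\in C_c^\infty(\Omega_0).
\]
\end{prop}

\begin{proof}
Start with $V_n=\cD\,\delta(y-f(x))$ and $G_n=\{\delta(y-f(x))\}$. Suppose that we have an admissible module $V_j$ on $\R^j\times\R^k$ and a finite subset $G_j\subset V_j$. Choose a generic direction for $t=x_j$ and a small $\eps_j$. Put $V_{j-1}=V_j'$, and let $G_{j-1}$ consist of the entries of the vectors $\bg(u)$ for $u\in G_j$. By Proposition~\ref{p:direct}, we can continue down to $j=0$.

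\emph{Step 1: Theorem~\ref{t:div} applies to every $u\in G_j$.} Put $m=n-k$. Over every point, $C_f$ contains a linear space of dimension $k$. Since there is no blowing-up, the complex germ $f^{-1}(0)$ has dimension at most $m$.

Let $p_j=(x_1,\dots,x_j,f)$. The germ $p_n$ is finite. If $p_j$ is finite and $j>m$, then $p_j(f^{-1}(0))$ has dimension less than $j$, so it does not contain a generic $t$-axis. Hence $p_{j-1}$ is finite, and some Weierstrass polynomial in $t$ vanishes on the image of $p_j$. We include this polynomial as a factor of $W$.

It follows by descending induction that, for $j\ge m$, the elements of $G_j$ are push-forwards under $p_j$ of germs of analytic measures. For $j>m$ they are killed by $W$, and we take $P=W$, so that $r=0$. For $j=m$ they are integrable functions, since $p_m$ is a finite map between spaces of equal dimension. For $j<m$ they are integrable by Lemma~\ref{l:mom}(2).

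\emph{Step 2: $G_0$ generates.} We claim that there is a neighborhood $N_j$ of $0\in\R^j\times\R^k$ such that
\[
\int\psi u\,dx_1\cdots dx_j\in\sum_{g\in G_0}C^\infty\cdot g\qquad(u\in G_j,\ \psi\in C_c^\infty(N_j)).
\]
This is trivial for $j=0$. For the inductive step, take $N_j=(-\eps_j,\eps_j)\times U_j$, where $U_j\subset N_{j-1}$ is a neighborhood given by Theorem~\ref{t:div} for all $u\in G_j$. Now apply the claim with $j=n$ to $\psi=\varphi(x)\chi(y)$, where $\chi$ is a fixed cutoff function equal to $1$ near $0$.

\emph{Step 3: $G_0$ consists of fiber integrals.} Apply Lemma~\ref{l:mom}(2) at each stage. Each $\eps_j$ was chosen after the identities of the preceding stages, so these identities can be substituted into one another. Near $y=0$, every $g\in G_0$ is thus of the form
\[
\int\psi(x,y)\,\delta(y-f(x))\,dx=f_*\big(\psi(x,f(x))\,dx\big).
\]
Here $\psi$ is smooth and supported in $\{|x_j|<2\eps_j\text{ for all }j\}$. We can arrange that the closure of this set lies in $\Omega$.
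\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Cover $K\cap f^{-1}(y)$ by finitely many neighborhoods $\Omega_0$ as in Proposition~\ref{p:local}. The rest of $K$ has a compact image that misses $y$. A partition of unity gives the first assertion. If $f$ is proper, take for $K$ the preimage of a compact neighborhood of $y$.
\end{proof}

A holomorphic map $f$, regarded as a real map, has complexification $f\times\bar f$, and $C_{f\times\bar f}=C_f\times C_{\bar f}$. So it has no blowing-up as a real map exactly when it has none as a holomorphic map.

\subsection{Normal crossing discriminants}\label{ss:exp}

\begin{proof}[Proof of Corollary~\ref{C}]
Regard $f$ as a real map, and let $(y,y')$ be the complexified coordinates on the base. The critical values of the complexification lie in $\{d=0\}$, where $d=\prod y_iy_i'$. It suffices to prove that the elements of $G_0$ in Proposition~\ref{p:local} have the required form.

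By the Nullstellensatz, a power $(d\circ f)^N$ lies in the ideal of maximal minors of $df$. By Cramer's rule, $d^N$ times each coordinate vector field on the base lifts to a holomorphic vector field on the source. Hence $V_n[1/d]$ is stable under differentiation along the base. This property passes from $V_j$ to $V_{j-1}$ for small $\eps_j$, because such differentiations commute with integration and restriction in $t$.

Now $V_0$ is a finite $\cO$-module. So $V_0[1/d]=(\bD V_0)[1/d]$ is a regular meromorphic connection with poles on $\{d=0\}$. By \cite{Del}, each $g\in G_0$ is the restriction to $y'=\bar y$ of a finite sum of terms
\[
y^\alpha\,y'^\beta\,(\log y)^a\,(\log y')^b\,h(y,y'),\qquad h\in\cO .
\]
Since $g$ is single-valued, we can collect the terms so that $\alpha-\beta\in\mathbb Z^k$ and the logarithms occur only through $\log y_i+\log y_i'$. This gives the required form, with exponents that are a priori complex.

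Integrate $g$ against a test function of the variables other than $y_i$, supported off the coordinate hyperplanes. The result is a fiber integral for the single function $f_i$, so it has only rational exponents by \cite{Bar}. As the test function is arbitrary, the terms with $\alpha_i\notin\mathbb Q$ sum to zero.
\end{proof}

\subsection{Quasi-transitive morphisms}\label{ss:qt}
Let $f\colon X\to Y$ be a morphism of smooth varieties. Let $\mathfrak B_f\subset T^*X$ be the common zero set of the symbols of the local vector fields killed by $df$. The morphism is \emph{quasi-transitive} if the fibers of $\mathfrak B_f\to Y$ have dimension at most $\dim X$. Since $C_f\subset\mathfrak B_f$, such a morphism has no blowing-up if it is generically smooth.

We use two results of \cite{AAC}, valid in characteristic zero. First, a quasi-transitive morphism has a strong Thom stratification. Second, let $S$ be a closed stratum such that $f|_S$ has a fiber of positive dimension. Then there are
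\begin{itemize}
\item an \'etale Nisnevich cover $j\colon\tilde X\to X_0$ of a Zariski neighborhood $X_0$ of $S$,
\item a smooth surjection $\pi\colon\tilde X\to Z$ with $\dim Z<\dim X$, and
\item a quasi-transitive morphism $f'\colon Z\to Y$,
\end{itemize}
such that $f\circ j=f'\circ\pi$.

\begin{proof}[Proof of Corollary~\ref{D}]
Denote the module in question by $E(f,\Omega)$. Following the $p$-adic argument of \cite{AAC}, we use induction on $\dim X$ and then on the number of strata. Let $S$ be a closed stratum. By induction, $E(f,\Omega\smallsetminus S)$ is finitely generated.

If $f|_S$ has finite fibers, then $E(f,\Omega)$ is generated by $E(f,\Omega\smallsetminus S)$ and the sets $G_0$ attached by Proposition~\ref{p:local} to the finitely many points of $\Omega\cap S\cap f^{-1}(y)$.

Otherwise, take $j,\pi,f'$ as above; note that $f'$ is generically smooth. The map $j$ is onto on real points, and a submersion maps the smooth compactly supported measures onto those of its image. Hence
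\[
E(f,\Omega)=E(f,\Omega\smallsetminus S)+E\big(f',\pi(j^{-1}(\Omega))\big).
\]
The second summand is finitely generated by induction.
\end{proof}

\section{Necessity of the condition}\label{s:converse}

We show that the distributions in the expansions along a curve detect the limiting conormal spaces. The link between such expansions and regular holonomic modules goes back to Barlet and Kashiwara \cite{BK}.

In this section $f$ is holomorphic, $n=\dim_\C X$, and $\cD_X$ is the sheaf of holomorphic differential operators on $X$. Fix $x\in X$, put $y=f(x)$, and let $d$ be a non-zero germ at $y$ that vanishes on the critical values. Let $\gamma\colon(\C,0)\to(Y,y)$ be a holomorphic curve with $d\circ\gamma\not\equiv0$. Put
\[
X_\gamma=\{(x',s):f(x')=\gamma(s),\ s\ne0\}.
\]
This is a manifold, and it is smooth over the punctured $s$-disc. Let $\Lambda_\gamma\subset T^*X$ be the limit, as $s\to0$, of the conormal bundles of the fibers $f^{-1}(\gamma(s))$. It is an analytic set of dimension at most $n$.

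Apply Barlet's theorem \cite{Bar} on a resolution of the closure of $X_\gamma$. It shows that the density of $f_*\mu$ at $\gamma(s)$ has an asymptotic expansion in the functions $|s|^{2\alpha}s^a\bar s^b(\log|s|)^j$. The coefficients are distributions, evaluated on $\mu$. Let $\mathcal T_\gamma$ be the set of these distributions, restricted to a fixed relatively compact neighborhood $\Omega$ of $x$.

\begin{lem}\label{l:detect}
Over $\Omega$, we have $\Lambda_\gamma=\bigcup_{T\in\mathcal T_\gamma}\Ch(\cD_XT)$.
\end{lem}

\begin{proof}
Let $\cM$ be the regular holonomic module of $\delta$-functions along $X_\gamma$, localized along $s=0$. As $X_\gamma$ is smooth over the punctured disc, every local section of $\cM$ has the form $s^{-N}P\delta$, where $\delta=\delta(f-\gamma(s))$ and $P$ is a differential operator in the directions of $X$ only. Let $V^\bullet$ be the Kashiwara--Malgrange filtration along $s=0$. The module of nearby cycles $\Psi=\bigoplus_{-1<\alpha\le0}\gr_V^\alpha\cM$ has characteristic variety $\Lambda_\gamma$ by \cite[Theorem 5.5]{Gin}.

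On $s\ne0$, the family of measures on the fibers defines a non-degenerate sesquilinear pairing $S$ on $\cM$, with values in distributions. Fix a term of the asymptotic expansion, and let $T$ be its coefficient in $S(\delta,\bar\delta)$. The map that sends $m$ to the coefficient of this term in $S(m,\bar\delta)$ is $\cD_X$-linear. It kills $V^\beta\cM$ for large $\beta$, since $V^{\beta+N}\cM=s^NV^\beta\cM$. So $\cD_XT$ is a subquotient of some $V^{\beta_0}\cM/V^\beta\cM$. This gives $\Ch(\cD_XT)\subset\Lambda_\gamma$.

For the other inclusion, pair $\cM$ with its Hermitian dual \cite{Kas}, which is regular holonomic and agrees with $\cM$ on $s\ne0$. By \cite[\S3]{Sab02}, a non-degenerate pairing of regular holonomic modules induces a non-degenerate pairing on nearby cycles. The induced pairing is given by residues of the Mellin transform of $S(m,\bar m')$ in $s$.

Writing $m$ and $m'$ in terms of $\delta$, we see that its values are finite sums of distributions $P\bar P'T$, with $P,P'\in\cD_X$ and $T\in\mathcal T_\gamma$. Thus, locally, $\Psi$ embeds in a direct sum of finitely many sums of modules $\cD_X\bar P'T$. Each of these modules is a quotient of $\cD_XT$.
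\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Sufficiency is Theorem~\ref{A}. Conversely, assume its conclusion for $K=\bar\Omega$ and $y$. Let $E$ be the module of germs at $y$ generated by the $f_*\mu_i$, and let $\mathfrak m$ be the maximal ideal of the ring of smooth germs at $y$. Each quotient $E/\mathfrak m^NE$ is finite-dimensional.

Let $T\in\mathcal T_\gamma$. Along $\gamma$, the elements of $\mathfrak m^NE$ are $O(|s|^{N-c})$, with $c$ independent of $N$. So, for large $N$, the distribution $T$ vanishes on the kernel of the map $\mu\mapsto f_*\mu\bmod\mathfrak m^NE$. This kernel has finite codimension. Hence the sets $\mathcal T_\gamma$, for all curves $\gamma$ together, span a space of at most countable dimension. Choose curves $\gamma_1,\gamma_2,\dots$ such that the $\mathcal T_{\gamma_i}$ span it. By Lemma~\ref{l:detect}, over $\Omega$ we have
\[
\Lambda_\gamma\subset\bigcup_i\Lambda_{\gamma_i}\qquad\text{for every }\gamma .
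\]

The part of $C_f$ over $\{d\ne0\}$ is dense in $C_f$. By the curve selection lemma, every point of $C_f$ over $\Omega\cap f^{-1}(y)$ therefore lies in some $\Lambda_\gamma$. So this part of $C_f$ is covered by countably many analytic sets of dimension at most $n$, and it has dimension at most $n$.
\end{proof}

\section{Examples}

The first two examples satisfy our hypothesis, with discriminants that need not have normal crossings.

\begin{example}
Let $f\colon(\C^n,0)\to(\C^k,0)$ define an isolated complete intersection singularity. The part of $C_f$ over $f^{-1}(0)$ lies in the union of $T_0^*\C^n$ and the conormal bundle of $f^{-1}(0)\smallsetminus\{0\}$. Both have dimension $n$, so Theorem~\ref{A} applies. In particular, it applies to the versal deformation of every such singularity.
\end{example}

\begin{example}
Let $G$ be a connected reductive group over $\R$, with Lie algebra $\mathfrak g$. The adjoint quotient $\mathfrak g\to\mathfrak g/\!/G$ is quasi-transitive, since each fiber consists of finitely many orbits \cite[\S1.2]{AAC}. Its fiber integrals are the stable orbital integrals, suitably normalized. By Corollary~\ref{D}, their germs at $0$ are combinations of finitely many of them, with smooth functions of the invariants as coefficients.
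\end{example}

Flatness alone does not give finite generation.

\begin{example}
Consider the flat map $f\colon\C^4\to\C^2$ given by
\[
f(x)=(x_1+x_3,\ x_1x_2+x_3x_4),
\]
whose $p$-adic version is studied in \cite{AAC}. Given $a\in\C$ and $\xi\in\C^4$, put
\[
x=(\tau\xi_2,\ a,\ \tau\xi_4,\ a+\tau(\xi_3-\xi_1)),\qquad\eta=(\xi_1-a/\tau,\ 1/\tau).
\]
Then $\eta\circ df_x=\xi$. Letting $\tau\to0$, we see that $C_f$ contains every covector at every point $(0,a,0,a)$. These covectors form a set of dimension $5$ over $f^{-1}(0)$. By Theorem~\ref{B} and its proof, the germs at $0$ of the fiber integrals of $f$ do not form a finitely generated module.
\end{example}

\end{document}
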